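# A converse to Alexandrov's theorem and fine structure of Hessians of convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov's theorem gives every convex function a Hessian at almost every point. We characterize the matrix fields that arise in this way. No differential identity survives, but a regularity condition appears that has no counterpart for nonconvex functions. Its threshold is sharp: for $0<s\le1$, every nonnegative field of class $W^{s,p}$ on a convex domain of $\mathbb R^n$ is such a Hessian if $sp>n-1$, and this fails if $sp\le n-1$, except for $W^{1,1}$ in the plane. Bounded continuous fields are realized by convex functions of class $C^{1,\alpha}$ for all $\alpha<1$. Arbitrary measurable nonnegative fields are realized by convex $C^2$ functions outside a set of small measure. The proofs combine duality, a Perron-type modification, Baire's theorem and a trace inequality.

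## 1. Introduction

### 1.1. Main results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and convex. By Alexandrov's theorem [3], a convex function $u$ on $\Omega$ has a second-order Taylor expansion at almost every point. Its second-order coefficient $\nabla^2u$ is a locally integrable field with values in the cone $\mathrm{Sym}^+$ of nonnegative symmetric matrices. A field of this form will be called an *Alexandrov Hessian*.

When $u\in W^{2,1}_{\rm loc}$, the field $A=\nabla^2u$ satisfies the compatibility conditions
$$\partial_kA_{ij}=\partial_iA_{kj}.\tag{1.1}$$
For less regular and nonconvex functions, pointwise derivatives obey no such identity. Alberti [1] proved that every measurable vector field agrees with the gradient of a $C^1$ function outside a set of small measure. Almost everywhere and higher-order versions are due to Moonens and Pfeffer [14], Francos [8], and Hajłasz and Mirra [11], and data depending on the unknown are treated in [2].

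Closest to our setting, Fonseca, Leoni and Paroni [7] showed that *every* integrable symmetric field is the absolutely continuous part of the Hessian of a function with $BV$ gradient. See [5] for general differential operators.

These constructions correct errors by oscillations of both signs, so they do not produce convex functions. Lusin-type theorems under a constraint are known for diffeomorphisms and homeomorphisms [9] and for causal functions [17]. For convex surfaces, Zamfirescu [16] proved that the curvature generically vanishes almost everywhere, which corresponds to the single field $A=0$. The theorem of Azagra, Drake and Hajłasz [4] approximates a given convex function and does not prescribe its Hessian.

This leaves two questions.

1. Which fields are Alexandrov Hessians?
2. How regular can the convex function be when its Hessian violates (1.1)?

We have not found either question posed or answered in print. We answer the first completely, and the second for bounded continuous fields.

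For an open set $U$ and a locally integrable symmetric field $B$, define
$$\Lambda(B,U):=\sup\Big\{\int B:\sigma\,dx\;:\;\sigma\in C_c^\infty(U;\mathrm{Sym}^+),\ \|\operatorname{div}\operatorname{div}\sigma\|_{L^1}\le1\Big\}.$$

**1.1.1. Theorem.** *A field $A\in L^1_{\rm loc}(\Omega;\mathrm{Sym}^+)$ is an Alexandrov Hessian if and only if*

*(i) $\Lambda(A,U)<\infty$ for every open convex set $U\Subset\Omega$;*

*(ii) $\liminf_{r\to0}r^{-2}\Lambda\big(A-A(x),B(x,r)\big)=0$ for almost every $x\in\Omega$.*

*In this case the lower limit in (ii) is a limit. Moreover, the convex solutions of $\nabla^2u=A$ form a dense $G_\delta$ subset of $\{u\text{ convex}:D^2u\ge A\}$ for locally uniform convergence.*

Condition (i) restricts only the size of $A$, and holds for all locally bounded fields. Condition (ii) is a one-sided continuity requirement. It is stronger than being a Lebesgue point, because the test fields $\sigma$ may concentrate on segments. The next result gives the regularity that guarantees it.

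**1.1.2. Theorem.** *Let $0<s\le1$ and $1\le p<\infty$.*

*(i) If $sp>n-1$, every field in $W^{s,p}_{\rm loc}(\Omega;\mathrm{Sym}^+)$ is an Alexandrov Hessian. If $n=2$, so is every field in $BV_{\rm loc}(\Omega;\mathrm{Sym}^+)$.*

*(ii) If $sp\le n-1$ and $(n,s,p)\neq(2,1,1)$, there is a field $A\in W^{s,p}_{\rm loc}$ with $I\le A\le2I$ that is not an Alexandrov Hessian.*

Thus the direct convex analogue of [7] is false. In fact it fails for the generic bounded field (Proposition 5.3.2). In the plane, $\mathbf 1_EI$ is an Alexandrov Hessian whenever $E$ has locally finite perimeter, but need not be one when $\mathbf 1_E\in W^{s,1}_{\rm loc}$ for all $s<1$.

The obstruction disappears if only the trace is prescribed.

**1.1.3. Theorem.** *For every nonnegative $f\in L^n_{\rm loc}(\Omega)$ there is a convex function $u$ with $\operatorname{tr}\nabla^2u=f$ almost everywhere. The exponent $n$ cannot be lowered.*

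For continuous data, the solution can be nearly $C^{1,1}$, and the datum may depend on the unknown.

**1.1.4. Theorem.** *Let $F:\Omega\times\mathbb R\times\mathbb R^n\to\mathrm{Sym}^+$ be continuous, and let $u_0\in C^2(\Omega)$ be such that $D^2u_0-F(\cdot,u_0,\nabla u_0)$ is everywhere positive definite. Let $\varepsilon>0$, and let $\omega$ be a nondecreasing function with $\omega(t)/t\to\infty$ as $t\to0^+$. Then there is a convex $u\in C^1(\Omega)$ such that*
$$\nabla^2u=F(\cdot,u,\nabla u)\quad\text{almost everywhere},$$
*$\|u-u_0\|_{C^1}\le\varepsilon$, and $\nabla(u-u_0)$ has modulus of continuity $\omega$.*

Take $u_0=M|x|^2$ with $M$ large and $\omega(t)=t\log(e+1/t)$. Then every bounded continuous nonnegative field is the Hessian of a convex function of class $\bigcap_{\alpha<1}C^{1,\alpha}_{\rm loc}$. A linear modulus is impossible unless (1.1) holds.

Finally, if a small set may be discarded, no assumption on the field is needed.

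**1.1.5. Theorem.** *Let $O\subset\mathbb R^n$ be bounded and open, let $A:O\to\mathrm{Sym}^+$ be measurable, and let $\varepsilon>0$. There is a convex $u\in C^2(\mathbb R^n)$ with $|\{x\in O:D^2u(x)\ne A(x)\}|\le\varepsilon$.*

### 1.2. Future directions

We do not know how the best modulus of continuity of $\nabla u$ depends on the regularity of a discontinuous field $A$. It would also be interesting to characterize the pointwise derivatives of monotone maps and the complex Hessians of plurisubharmonic functions. Our proof uses both the maximum of two functions and a uniform Taylor expansion. The first is unavailable for monotone maps, and the second for plurisubharmonic functions.

### Ideas of the proofs

The obstruction is already visible in the plane. Let $E$ be an open dense union of horizontal strips of small total width. If $\nabla^2u\ge\mathbf 1_EI$, then $u-x_1^2/2$ is convex along a dense family of horizontal lines. By continuity it is convex along all of them, so the Hessian cannot vanish outside $E$. A continuous function thus feels its Hessian on sets that Lebesgue measure barely sees.

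By duality, condition (ii) of Theorem 1.1.1 provides small-scale solutions of $D^2v\ge A$ that are close to the quadratic polynomial with Hessian $A(x)$. Given a strict solution $u$ of the same inequality, we replace it near $x$ by its maximum with a slightly raised copy of $v$, as in Perron's method. This nearly removes the excess $\nabla^2u-A$ on most of a small ellipsoid. A Baire category argument, in the spirit of [16], then removes it altogether.

For Theorem 1.1.2 we show that the test fields $\sigma$ grow at most like one-dimensional measures. Fractional regularity then controls $A$ on such measures near a typical point. The use of fractional regularity to pass from almost everywhere information to information along curves appears in [2, §3].

## 2. Notation and preliminary results

We use the following notation.

- $|E|$ is the Lebesgue measure of a set, and $|B|$ is the operator norm of a matrix.
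- $B:\sigma=\operatorname{tr}(B\sigma)$, so that $B:\sigma\le|B|\operatorname{tr}\sigma$ when $\sigma\ge0$.
- $H[y]=\frac12Hy\cdot y$.
- $\langle f\rangle_Q$ is the mean of $f$ on $Q$.
- $[f]_{s,p,Q}^p=\int_Q\int_Q|f(y)-f(z)|^p\,|y-z|^{-n-sp}\,dy\,dz$ for $0<s<1$.

### 2.1. Convex functions and coverings

**2.1.1. Second derivatives.** We use the following facts from [6, §§6.3–6.4]. If $u$ is convex, then $D^2u$ is a Radon measure with values in $\mathrm{Sym}^+$. Its absolutely continuous part has density $\nabla^2u$, and for almost every $x$
$$u(y)=u(x)+\nabla u(x)\cdot(y-x)+\nabla^2u(x)[y-x]+o(|y-x|^2).\tag{2.1}$$

We write $D^2w\ge B$ in $U$ if
$$\int w\operatorname{div}\operatorname{div}\sigma\ge\int B:\sigma\qquad\text{for all }\sigma\in C_c^\infty(U;\mathrm{Sym}^+).$$
For convex $w$ this is equivalent to $\nabla^2w\ge B$ almost everywhere. By mollification, a locally integrable function with $D^2w\ge0$ on an open convex set has a convex representative.

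**2.1.2. Vitali's theorem.** Suppose that almost every point $x$ of a bounded set $K$ is the center of arbitrarily small closed ellipsoids of a given family, whose shape depends only on $x$. Then finitely many disjoint members of the family cover $K$ up to a set of arbitrarily small measure [15, Chapter IV, §3].

**2.1.3. Proposition.** *Let $E\Subset\Omega$ be a Borel set. For a nonnegative Radon measure $\mu$ on $\Omega$ with absolutely continuous density $\mu^a$, set*
$$J_E(\mu):=\int_E\min\{1,\mu^a\}\,dx.$$
*Then $J_E$ is upper semicontinuous for convergence in distributions.*

**Proof.** It suffices to check that
$$J_E(\mu)=\inf\Big\{\int\varphi\,d\mu+\int_E(1-\varphi)\,dx:\ \varphi\in C_c^\infty(\Omega),\ 0\le\varphi\le1\Big\}.$$
The inequality $\le$ follows from $\varphi\mu^a+1-\varphi\ge\min\{1,\mu^a\}$. For the converse, let $N$ be a null set carrying the singular part of $\mu$. Equality holds for the indicator of $(E\cap\{\mu^a<1\})\setminus N$, and this indicator is a limit of admissible functions in $L^1(\mu+dx)$. ∎

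### 2.2. The functional $\Lambda$

The functional $\Lambda(\cdot,U)$ is monotone and sublinear. It measures the size of the smallest function whose Hessian dominates a given field.

**2.2.1. Proposition.** *If $D^2w\ge B$ in $U$, then $\Lambda(B,U)\le\|w\|_{L^\infty(U)}$. If $\Lambda(B,U)<\infty$, there is such a $w$ with $\|w\|_{L^\infty(U)}\le\Lambda(B,U)$.*

**Proof.** The first assertion follows from the definitions. For the second, put $\lambda=\Lambda(B,U)$. By homogeneity, $\int B:\sigma\le\lambda\|\operatorname{div}\operatorname{div}\sigma\|_{L^1}$ for all $\sigma\in C_c^\infty(U;\mathrm{Sym}^+)$. For $g\in L^1(U)$ define
$$P(g):=\inf_\sigma\Big\{\lambda\|g+\operatorname{div}\operatorname{div}\sigma\|_{L^1}-\int B:\sigma\Big\}.$$
Then $|P(g)|\le\lambda\|g\|_{L^1}$. Since the fields $\sigma$ form a convex cone, $P$ is sublinear.

By the Hahn–Banach theorem there is $w$ with $\|w\|_{L^\infty}\le\lambda$ and $\int wg\le P(g)$ for all $g$. Choosing $g=-\operatorname{div}\operatorname{div}\sigma$ gives $\int w\operatorname{div}\operatorname{div}\sigma\ge\int B:\sigma$. ∎

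**2.2.2. Proposition.** *Let $\sigma\in C_c^\infty(\mathbb R^n;\mathrm{Sym}^+)$ be supported in a ball of radius $R$, with $\|\operatorname{div}\operatorname{div}\sigma\|_{L^1}\le1$. Then*
$$\int_{B(z,\rho)}\operatorname{tr}\sigma\,dx\le3R\rho\qquad\text{for every ball }B(z,\rho).$$

**Proof.** The function $\psi(y)=\rho\sqrt{\rho^2+|y-z|^2}$ is convex and $\rho$-Lipschitz, and $D^2\psi\ge2^{-3/2}I$ on $B(z,\rho)$. Let $c$ be its value at the center of the supporting ball. Then
$$2^{-3/2}\int_{B(z,\rho)}\operatorname{tr}\sigma\le\int\sigma:D^2\psi=\int(\psi-c)\operatorname{div}\operatorname{div}\sigma\le R\rho.\qquad∎$$

## 3. Generic subsolutions

### 3.1. Subsolutions and gluing

**3.1.1. Setting.** We treat two constraints together:

- (A) $\Gamma(x)=\{H:H\ge A(x)\}$ and $f=\operatorname{tr}A$, where $A\in L^1_{\rm loc}(\Omega;\mathrm{Sym}^+)$;
- (B) $\Gamma(x)=\{H\ge0:\operatorname{tr}H\ge f(x)\}$, where $0\le f\in L^1_{\rm loc}(\Omega)$.

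A convex function $u$ on an open convex subset of $\Omega$ is a *subsolution* if $\nabla^2u(x)\in\Gamma(x)$ almost everywhere. This property is local, and it is preserved by adding a convex function. For a subsolution $u$, the measure
$$\mu_u:=\Delta u-f\,dx$$
is nonnegative and has density $\operatorname{tr}\nabla^2u-f$.

Let $\mathcal S$ be the set of subsolutions on $\Omega$. Both constraints are distributional inequalities, so $\mathcal S$ is closed in $C(\Omega)$. In particular, it is completely metrizable.

**3.1.2. Proposition.** *The maximum of two subsolutions is a subsolution. If every open convex set $U\Subset\Omega$ carries a subsolution, then $\mathcal S\ne\emptyset$.*

**Proof.** Let $w=\max\{u,v\}$. At almost every $x$ all three functions satisfy (2.1). If, say, $w(x)=u(x)$, then $w-u$ has a minimum at $x$. Hence $\nabla^2w(x)\ge\nabla^2u(x)$, which proves the first assertion.

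For the second, let $\phi(x)=|x|^2+1/\operatorname{dist}(x,\partial\Omega)$, omitting the last term if $\Omega=\mathbb R^n$. This is a convex exhaustion of $\Omega$. Put $U_t=\{\phi<t\}$.

Let $w_k$ be a subsolution on $U_{k+2}$, and choose a subsolution $v$ on $U_{k+3}$. For large $M$, the subsolution $v'=v+M(\phi-k-\frac12)$ satisfies
$$v'<w_k\ \text{ on }\{\phi\le k\},\qquad v'>w_k\ \text{ on }\{k+1\le\phi\le k+\tfrac32\}.$$
Define $w_{k+1}=\max\{w_k,v'\}$ on $U_{k+3/2}$, and $w_{k+1}=v'$ on the rest of $U_{k+3}$. This is a subsolution equal to $w_k$ on $U_k$. The resulting sequence stabilizes on compact sets to an element of $\mathcal S$. ∎

### 3.2. Removing the excess

**3.2.1. Definition.** A point $x$ is *tight* if, for every $H\in\Gamma(x)$, there are a matrix $H'\le H$ with $\operatorname{tr}H'=f(x)$, radii $r_j\to0$, and subsolutions $v_j$ on $B(x,r_j)$ such that
$$\sup_{y\in B(x,r_j)}\big|v_j(y)-H'[y-x]\big|=o(r_j^2).$$

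**3.2.2. Proposition.** *Suppose that $\mathcal S\ne\emptyset$ and that almost every point is tight. Then the functions $u\in\mathcal S$ with $\operatorname{tr}\nabla^2u=f$ almost everywhere form a dense $G_\delta$ subset of $\mathcal S$.*

**Proof.** For compact $K\subset\Omega$ and $\eta>0$, the set $\{u\in\mathcal S:J_K(\mu_u)<\eta\}$ is open by Proposition 2.1.3. The set in the statement is a countable intersection of such sets. By Baire's theorem, it suffices to prove that each of them is dense.

Fix $u_0\in\mathcal S$, an open set $\Omega'$ with $K\subset\Omega'\Subset\Omega$, and numbers $\delta>0$ and $0<\varepsilon<1/2$. Put $u=u_0+\delta|\cdot|^2/2$.

*Step 1: modification near one point.* Almost every $x\in K$ is tight, is a Lebesgue point of $f$, and satisfies (2.1) with $\nabla^2u_0(x)\in\Gamma(x)$. Fix such a point and apply Definition 3.2.1 with $H=\nabla^2u_0(x)$. Then
$$S:=\nabla^2u(x)-H'\ge\delta I.$$
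Write $r=r_j$ and $h=\delta r^2/8$, and consider the ellipsoids
$$\mathcal E_t:=\{y:S[y-x]\le th\}.$$
We have $\mathcal E_1\subset\overline{B(x,r/2)}$. Also $|\mathcal E_1|=cr^n$, with $c>0$ independent of $j$.

On $B(x,r)$ define the subsolution
$$v(y):=v_j(y)+u(x)+\nabla u(x)\cdot(y-x)+(1-\varepsilon)h.$$
Uniformly on this ball,
$$u(y)-v(y)=S[y-x]-(1-\varepsilon)h+o(r^2).$$
For large $j$, therefore, $u>v$ on $B(x,r)\setminus\mathcal E_{1-\varepsilon/2}$ and $u<v$ on $\mathcal E_{1-2\varepsilon}$.

Let $\tilde u=\max\{u,v\}$ in $B(x,r)$ and $\tilde u=u$ elsewhere. By Proposition 3.1.2, $\tilde u\in\mathcal S$. The difference $\tilde u-u$ is supported in the interior of $\mathcal E_1$, and $0\le\tilde u-u\le2h$.

*Step 2: the excess of the modification.* Choose $\zeta\in C_c^\infty(B(x,r))$ with $0\le\zeta\le1$, $\zeta=1$ on $\overline{B(x,r/2)}$, and $|\Delta\zeta|\le Cr^{-2}$. Since $\operatorname{tr}H'=f(x)$,
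$$\mu_v(\mathcal E_1)\le\int\zeta\,d\mu_v=\int\big(v_j-H'[\cdot-x]\big)\Delta\zeta+\int\big(f(x)-f\big)\zeta=o(r^n).$$
Hence, for large $j$,
$$J_{\mathcal E_1}(\mu_{\tilde u})\le|\mathcal E_1\setminus\mathcal E_{1-2\varepsilon}|+\mu_v(\mathcal E_1)\le(n+1)\varepsilon|\mathcal E_1|.\tag{3.1}$$

*Step 3: covering.* By §2.1.2, finitely many disjoint ellipsoids $\mathcal E_1\subset\Omega'$ as above, each with $2h\le\delta$, cover $K$ up to measure $\varepsilon$. Performing all the corresponding modifications gives $u^*\in\mathcal S$ with
$$|u^*(y)-u_0(y)|\le\delta(1+|y|^2/2),\qquad J_K(\mu_{u^*})\le\varepsilon+(n+1)\varepsilon|\Omega'|.$$
Since $\delta$ and $\varepsilon$ are arbitrary, density follows. ∎

## 4. Lusin-type results for convex functions

### 4.1. The basic perturbation

Let $F$ be as in Theorem 1.1.4. For $u\in C^2(\Omega)$ write
$$S_u:=D^2u-F(\cdot,u,\nabla u),$$
and call $u$ *strict* if $S_u$ is everywhere positive definite. Strict functions are convex.

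**4.1.1. Proposition.** *For each $\tau\in(0,1)$ there is $C(\tau)\ge1$, depending only on $\tau$ and $n$, with the following property. Let $u$ be strict, let $O\Subset\Omega$ be open, and let $\eta,\rho>0$. Then there are $\varphi\in C_c^\infty(O)$ and an open set $O'\subset O$ such that*

*(i) $\|\varphi\|_{C^1}\le\rho$ and $|D^2\varphi|\le C(\tau)\sup_O|S_u|$;*

*(ii) $u+\varphi$ is strict;*

*(iii) $|O\setminus O'|\le\tau|O|$ and $S_{u+\varphi}\le\eta I$ on $O'$.*

**Proof.** Let $\lambda^n=1-\tau/2$. Choose a smooth nondecreasing function $\chi$ that vanishes on $[0,\lambda]$ and equals $1$ on $[(1+\lambda)/2,\infty)$. Let $\Psi$ be the radial function with radial derivative $t\chi(t)$ that equals $|z|^2/2$ for large $|z|$. It is smooth and convex, and it is constant on $B(0,\lambda)$.

Thus $\psi:=\Psi-|z|^2/2$ belongs to $C_c^\infty(B(0,1))$ and satisfies $D^2\psi\ge-I$, with equality on $B(0,\lambda)$. Put $C(\tau)=\sup|D^2\psi|$.

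Choose $\theta\in(0,1)$ with $\theta\sup_O|S_u|<\eta$. For $x\in O$, write $S=S_u(x)$ and define
$$\varphi_{x,r}(y):=(1-\theta)r^2\psi\big(S^{1/2}(y-x)/r\big).$$
This function is supported in the ellipsoid $\mathcal E=\{|S^{1/2}(y-x)|\le r\}$. It satisfies the Hessian bound in (i), and it tends to zero in $C^1$ as $r\to0$.

By continuity of $F$ and $D^2u$, uniformly on $\mathcal E$,
$$S_{u+\varphi_{x,r}}=S+D^2\varphi_{x,r}+o(1)\ge\theta S+o(1).$$
On the concentric ellipsoid scaled by $\lambda$, the left-hand side equals $\theta S+o(1)$. For small $r$ it is therefore positive definite on $\mathcal E$, and at most $\eta I$ on the smaller ellipsoid.

By §2.1.2, choose finitely many disjoint ellipsoids of this kind, contained in $O$, that cover $O$ up to measure $\tau|O|/2$. Let $\varphi$ be the sum of the corresponding functions, and let $O'$ be the union of the interiors of the smaller ellipsoids. ∎

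### 4.2. Iteration

**4.2.1. Proof of Theorem 1.1.4.** Let $\mathcal C$ be the set of convex $C^1$ functions $v$ with $D^2v\ge F(\cdot,v,\nabla v)$. It is closed under $C^1$ convergence. Exhaust $\Omega$ by increasing open sets $O_k\Subset\Omega$, and put
$$J_k(v):=J_{O_k}\big(\Delta v-\operatorname{tr}F(\cdot,v,\nabla v)\,dx\big).$$
By Proposition 2.1.3, $J_k$ is upper semicontinuous on $\mathcal C$ for $C^1$ convergence.

Given a strict function $u_{k-1}$, apply Proposition 4.1.1 on $O_k$ with $\tau=\eta$ so small that $(n+1)\tau|O_k|<1/k$. We obtain a strict function $u_k=u_{k-1}+\varphi_k$ with $J_k(u_k)<1/k$. Choose $d_k>0$ such that $J_k(v)<1/k$ whenever $v\in\mathcal C$ and $\|v-u_k\|_{C^1}\le d_k$.

The bound $|D^2\varphi_k|\le M_k$ given by the proposition does not depend on $\rho$. Choose $t_k>0$ with $\omega(t)\ge2^kM_kt$ for $0<t\le t_k$. Then take the parameter $\rho$ at step $k$ to satisfy
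$$\rho\le2^{-k-1}\min\{\varepsilon,d_1,\dots,d_{k-1},\omega(t_k)\}.$$
It follows that
$$|\nabla\varphi_k(x)-\nabla\varphi_k(y)|\le\min\{M_k|x-y|,2\rho\}\le2^{-k}\omega(|x-y|).$$

The function $u=u_0+\sum_k\varphi_k$ belongs to $\mathcal C$ and satisfies the required estimates. Also $\|u-u_k\|_{C^1}\le d_k$, so $J_k(u)<1/k$ for all $k$. Hence the nonnegative field $\nabla^2u-F(\cdot,u,\nabla u)$ has zero trace almost everywhere, and therefore vanishes. ∎

**4.2.2. Proof of Theorem 1.1.5.** We may assume $\varepsilon<|O|$. By Lusin's theorem, Tietze's theorem and projection onto $\mathrm{Sym}^+$, there is a bounded continuous field $F:\mathbb R^n\to\mathrm{Sym}^+$ that equals $A$ on $O$ outside a set of measure $\varepsilon/2$. The function $u_0=M|x|^2$ is strict on $\mathbb R^n$ for large $M$.

Set $O_0=O$ and
$$\tau_k=\frac{\varepsilon2^{-k-1}}{|O|},\qquad\eta_k=\frac{2^{-k}}{C(\tau_{k+1})}.$$
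Apply Proposition 4.1.1 to $u_{k-1}$ on $O_{k-1}$ with parameters $\tau_k$, $\eta_k$ and $\rho=2^{-k}$. This gives $u_k=u_{k-1}+\varphi_k$ and $O_k\subset O_{k-1}$.

For $k\ge2$ we have $|D^2\varphi_k|\le C(\tau_k)\eta_{k-1}=2^{1-k}$. Thus $u_k$ converges in $C^2$ to a convex function $u$. On $\bigcap_kO_k$ we have $0\le D^2u_k-F\le\eta_kI$ for every $k$, so $D^2u=F$ there. The complement of this intersection in $O$ has measure at most $\varepsilon/2$. ∎

## 5. Converses to Alexandrov's theorem

### 5.1. The characterization

**5.1.1. Proof of Theorem 1.1.1.** Suppose that $A=\nabla^2u$ with $u$ convex. Since $u$ is bounded on every $U\Subset\Omega$, Proposition 2.2.1 gives (i).

At a point $x$ satisfying (2.1), let $w$ be $u$ minus its second-order Taylor polynomial. Then $D^2w\ge A-A(x)$ and $\sup_{B(x,r)}|w|=o(r^2)$. Proposition 2.2.1 gives (ii), with a limit in place of the lower limit.

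Conversely, assume (i) and (ii), and use constraint (A) of §3.1.1. By (i) and Proposition 2.2.1, every open convex $U\Subset\Omega$ carries a subsolution. Thus $\mathcal S\ne\emptyset$ by Proposition 3.1.2.

At a point $x$ satisfying (ii), Proposition 2.2.1 provides radii $r_j\to0$ and functions $w_j$ on $B(x,r_j)$ with
$$D^2w_j\ge A-A(x),\qquad\|w_j\|_{L^\infty}=o(r_j^2).$$
The functions $v_j=w_j+A(x)[\cdot-x]$ satisfy $D^2v_j\ge A\ge0$, so they have convex representatives and are subsolutions. Hence $x$ is tight, with $H'=A(x)$.

Proposition 3.2.2 now applies. For $u\in\mathcal S$, the equality $\operatorname{tr}\nabla^2u=\operatorname{tr}A$ is equivalent to $\nabla^2u=A$. ∎

**5.1.2. Corollary.** *If $A$ is an Alexandrov Hessian and $g\ge0$ is continuous, then $gA$ is an Alexandrov Hessian.*

**Proof.** Condition (i) follows from the local boundedness of $g$. On $B=B(x,r)$,
$$\Lambda\big(gA-g(x)A(x),B\big)\le g(x)\Lambda\big(A-A(x),B\big)+(\operatorname{osc}_Bg)\,\Lambda(A,B).$$
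At almost every $x$ we have $\Lambda(A,B)=O(r^2)$, by (2.1) and Proposition 2.2.1. So the right-hand side is $o(r^2)$. ∎

### 5.2. Sobolev fields

The following is an elementary case of the classical trace inequalities for measures with a growth condition.

**5.2.1. Proposition.** *Let $\mu$ be a nonnegative measure with bounded density such that $\mu(B(z,\rho))\le\rho$ for all balls. Let $Q$ be a cube of side $\ell$. If $0<s<1$ and $sp>n-1$, then*
$$\int_Q|f|\,d\mu\le C\ell\Big(\langle|f|\rangle_Q+\ell^{s-n/p}[f]_{s,p,Q}\Big).\tag{5.1}$$
*If $n=2$, then*
$$\int_Q|f|\,d\mu\le C\ell\Big(\langle|f|\rangle_Q+\ell^{-1}|Df|(Q)\Big).\tag{5.2}$$
*The constants depend only on $n$, $s$ and $p$.*

**Proof.** Let $f_k$ be obtained by averaging $f$ on the dyadic subcubes of $Q$ of side $\ell_k=2^{-k}\ell$. If $P$ is such a cube and $\widehat P$ is its parent, Jensen's inequality gives
$$|\langle f\rangle_P-\langle f\rangle_{\widehat P}|^p\le C\ell_k^{sp-n}\int_P\int_{\widehat P}\frac{|f(y)-f(z)|^p}{|y-z|^{n+sp}}\,dy\,dz.$$
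Multiplying by $\mu(P)\le C\ell_k$ and summing over $P$, we obtain
$$\int_Q|f_k-f_{k-1}|^p\,d\mu\le C\ell_k^{1+sp-n}[f]_{s,p,Q}^p.$$
Since $\mu(Q)\le C\ell$, Hölder's inequality yields
$$\int_Q|f_k-f_{k-1}|\,d\mu\le C\,2^{-k(1+sp-n)/p}\,\ell^{1+s-n/p}[f]_{s,p,Q}.$$
These bounds are summable in $k$. Moreover, $\int_Q|f_0|\,d\mu\le C\ell\langle|f|\rangle_Q$, and $f_k\to f$ in $L^1(Q,\mu)$ because $\mu$ has bounded density. This proves (5.1).

In the plane, the inequality of Meyers and Ziemer [13] states that $\int|g|\,d\mu\le C|Dg|(\mathbb R^2)$ for compactly supported $g\in BV$ and measures $\mu$ as above. Applying it to $g=f\mathbf 1_Q$, and using the boundary trace inequality on $Q$, gives (5.2). ∎

**5.2.2. Proof of Theorem 1.1.2(i).** If $s=1$ and $p>n-1$, we may lower $s$ slightly while keeping $sp>n-1$. So assume that $s<1$.

Let $\sigma$ be admissible for $\Lambda(\cdot,U)$, with $U\Subset\Omega$ contained in a ball of radius $R$. By Proposition 2.2.2, the measure $(3R)^{-1}\operatorname{tr}\sigma\,dx$ satisfies the hypothesis of Proposition 5.2.1. Covering $\overline U$ by finitely many cubes compactly contained in $\Omega$, we get $\Lambda(A,U)<\infty$.

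Now let $Q$ be the cube of side $2r$ centered at $x$. The same argument, with $R=r$, gives
$$r^{-2}\Lambda\big(A-A(x),B(x,r)\big)\le C\Big(\langle|A-A(x)|\rangle_Q+r^{s-n/p}[A]_{s,p,Q}\Big).$$
The first term tends to zero at Lebesgue points of $A$.

For the second, fix an open set $\Omega'\Subset\Omega$. The function
$$G(y):=\int_{\Omega'}\frac{|A(y)-A(z)|^p}{|y-z|^{n+sp}}\,dz$$
is integrable on $\Omega'$. At its Lebesgue points, $[A]_{s,p,Q}^p\le\int_QG=O(r^n)$. The second term is therefore $O(r^s)$ almost everywhere, and Theorem 1.1.1 applies.

For $BV$ fields in the plane, use (5.2) and the fact that $|DA|(Q)=O(r^2)$ at almost every $x$. ∎

### 5.3. Counterexamples

**5.3.1. Proof of Theorem 1.1.2(ii).** Put $d=n-1$.

*Step 1: small cutoffs.* We claim that there are functions on $\mathbb R^d$, with values in $[0,1]$ and equal to $1$ near the origin, whose support and $W^{s,p}$ norm are arbitrarily small.

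Rescaling by a factor $\rho$ multiplies the $p$-th power of the seminorm by $\rho^{d-sp}$. This proves the claim when $sp<d$.

When $sp=d$, our assumptions give $p>1$. By scale invariance, it suffices to show that the seminorm of
$$\beta_N(z):=\min\{1,N^{-1}\log^+(1/|z|)\}$$
tends to zero. If $s=1$, then $\int|\nabla\beta_N|^p=CN^{1-p}$.

If $s<1$, then $p>d$. For $|z|\le|y|$ we have $|\beta_N(z)-\beta_N(y)|\le N^{-1}\log(|y|/|z|)$, and the difference vanishes when $|y|\le e^{-N}$. By homogeneity,
$$\int_{|z|\le|y|}\frac{\log^p(|y|/|z|)}{|y-z|^{2d}}\,dz=C|y|^{-d},$$
where $C$ is finite because $p>d$. The region $e^{-N}<|y|<2$ thus contributes at most $CN^{1-p}$ to the $p$-th power of the seminorm. The region $|y|\ge2$ contributes at most $C\int\beta_N^p\le CN^{-p}$. This proves the claim.

*Step 2: the field.* Let $(z_j)$ be dense in $\mathbb R^d$. Choose cutoffs $b_j$ equal to $1$ near $z_j$, supported in $B(z_j,\varepsilon2^{-j})$, and with $W^{s,p}$ norm at most $2^{-j}$. Then
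$$b:=\min\Big\{1,\sum_jb_j\Big\}$$
belongs to $W^{s,p}(\mathbb R^d)$ and equals $1$ on a dense open set $G$.

Writing $x=(x_1,x')$, define $A(x)=(1+b(x'))I$. Integration in the first variable shows that $A\in W^{s,p}_{\rm loc}$. For small $\varepsilon$, we have $A=I$ on a subset of $\Omega$ of positive measure.

Suppose that $u$ is convex and $\nabla^2u=A$. Then $\partial_{11}(u-x_1^2)\ge0$ on $\Omega\cap(\mathbb R\times G)$. Hence $u-x_1^2$ is convex in $x_1$ for each $x'\in G$ and, by continuity, for every $x'$. This gives $A_{11}\ge2$ almost everywhere, a contradiction. ∎

For $n=2$, let $G$ instead be a union of intervals of length $\varepsilon2^{-j}$ centered at the points $z_j$. An interval of length $\ell$ has $W^{s,1}$ seminorm $C_s\ell^{1-s}$, so $\mathbf 1_G\in W^{s,1}(\mathbb R)$ for every $s<1$. The same argument applied to $E=\mathbb R\times G$ gives the example announced after Theorem 1.1.2.

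**5.3.2. Proposition.** *In the space of measurable fields $0\le A\le I$, with $L^1_{\rm loc}$ convergence, Alexandrov Hessians form a meagre set.*

**Proof.** Fix $k\in\mathbb N$ and $x,h\in\mathbb Q^n$ with $h\neq0$ and $[x-h,x+h]\subset\Omega$. Consider the fields $A$ for which, for some $\delta<1/k$, the $\delta$-neighborhood of this segment is compactly contained in $\Omega$ and
$$\frac1{|B(x,\delta)|}\int_{B(x,\delta)}\int_{-1}^1(1-|t|)\,A(y+th)h\cdot h\,dt\,dy>(1-1/k)|h|^2.$$
They form an open set. This set is dense, because any field can be replaced by $I$ on a thin neighborhood of the segment.

Let $A$ belong to all these sets, and let $u$ be convex with $\nabla^2u=A$. The left-hand side is at most the mean of $u(y+h)+u(y-h)-2u(y)$ over $B(x,\delta)$. Letting $k\to\infty$ gives
$$u(x+h)+u(x-h)-2u(x)\ge|h|^2.$$
By continuity, $u-|\cdot|^2/2$ is convex, so $A=I$. A single field is nowhere dense, and the conclusion follows. ∎

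### 5.4. Prescribing the trace

**5.4.1. Proof of Theorem 1.1.3.** We use a standard fact about the Monge–Ampère equation. If $g\ge0$ belongs to $L^n$ of a ball of radius $r$, there is a convex function $w$ on that ball, vanishing on the boundary, with Monge–Ampère measure $(g/n)^n\,dx$. It satisfies $|w|\le Cr\|g\|_{L^n}$ [10, Chapter 1].

The absolutely continuous density of the Monge–Ampère measure is $\det\nabla^2w$ [12, §4]. The arithmetic-geometric mean inequality therefore gives $\operatorname{tr}\nabla^2w\ge g$ almost everywhere.

Use constraint (B) of §3.1.1. Taking $g=f\mathbf 1_U$ on a large ball produces a subsolution on each open convex $U\Subset\Omega$. Hence $\mathcal S\ne\emptyset$ by Proposition 3.1.2.

Let $x$ be a Lebesgue point of $f$ in the $L^n$ sense, and let $H\in\Gamma(x)$. Choose $H'=\theta H$ with $0\le\theta\le1$ and $\operatorname{tr}H'=f(x)$. Let $w_r$ be the function above on $B(x,r)$ with $g=|f-f(x)|$. Then $\|w_r\|_{L^\infty}=o(r^2)$, and $H'[\cdot-x]+w_r$ is a subsolution. Thus $x$ is tight, and Proposition 3.2.2 gives the required function.

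For sharpness, let $1\le p<n$ and $x_0\in\Omega$, and take $f=|\cdot-x_0|^{-\gamma}$ with $1<\gamma<n/p$. Then $f\in L^p_{\rm loc}$ and $\int_{B(x_0,r)}f=cr^{n-\gamma}$. A convex function $u$ is locally Lipschitz, so $\Delta u(B(x_0,r))\le Cr^{n-1}$ for small $r$. Hence $\operatorname{tr}\nabla^2u=f$ is impossible. ∎

## References

[1] G. Alberti, *A Lusin type theorem for gradients*, J. Funct. Anal. 100 (1991), 110–118.

[2] G. Alberti, A. Massaccesi, A. Merlo, *Frobenius theorem and fine structure of tangency sets to non-involutive distributions*, arXiv preprint, 2025.

[3] A. D. Alexandrov, *Almost everywhere existence of the second differential of a convex function and some properties of convex surfaces connected with it*, Uchenye Zapiski Leningrad. Gos. Univ., Math. Ser. 6 (1939), 3–35.

[4] D. Azagra, M. Drake, P. Hajłasz, *$C^2$-Lusin approximation of strongly convex functions*, Invent. Math. 236 (2024).

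[5] L. De Masi, L. Gennaioli, *Non-rigidity of the absolutely continuous part of $\mathcal A$-free measures*, arXiv preprint, 2023.

[6] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[7] I. Fonseca, G. Leoni, R. Paroni, *On Hessian matrices in the space BH*, Commun. Contemp. Math. 7 (2005), 401–420.

[8] G. Francos, *The Luzin theorem for higher-order derivatives*, Michigan Math. J. 61 (2012), 507–516.

[9] P. Goldstein, Z. Grochulska, P. Hajłasz, *Constructing diffeomorphisms and homeomorphisms with prescribed derivative*, Adv. Math. 460 (2025).

[10] C. E. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser, 2001.

[11] P. Hajłasz, J. Mirra, *The Lusin theorem and horizontal graphs in the Heisenberg group*, Anal. Geom. Metr. Spaces 1 (2013), 295–301.

[12] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997), 153–179.

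[13] N. G. Meyers, W. P. Ziemer, *Integral inequalities of Poincaré and Wirtinger type for BV functions*, Amer. J. Math. 99 (1977), 1345–1360.

[14] L. Moonens, W. F. Pfeffer, *The multidimensional Luzin theorem*, J. Math. Anal. Appl. 339 (2008), 746–752.

[15] S. Saks, *Theory of the Integral*, second edition, Warsaw, 1937.

[16] T. Zamfirescu, *The curvature of most convex surfaces vanishes almost everywhere*, Math. Z. 174 (1980), 135–139.

[17] *On a causal version of the Alberti theorem*, arXiv:2612.15201, 2026.
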